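\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\dev}{\operatorname{dev}}
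\def\ge{\geqslant}
\def\le{\leqslant}

\title{Automorphism groups of rigid geometric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the automorphism group of a rigid real analytic geometric
structure on a compact manifold with virtually nilpotent fundamental group is
Jordan. This covers isometry groups of analytic pseudo-Riemannian metrics of
any dimension and signature. Under the same condition on the fundamental group,
we deduce Jordan property for the full automorphism group of a compact complex
manifold that admits a holomorphic affine connection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a classical theorem of C.\,Jordan, a finite group of complex matrices of a
given size cannot be far from abelian. V.\,Popov turned the conclusion of this
theorem into a definition.

\begin{definition}[{\cite{Popov2011}}]
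A group $\Gamma$ is \emph{Jordan} if there is a number $J$ such that each
finite subgroup of $\Gamma$ has a normal abelian subgroup of index at most~$J$.
\end{definition}

\'E.\,Ghys asked if the diffeomorphism group of every compact manifold is
Jordan. The answer is negative for $T^2\times S^2$, as was shown by
B.\,Csik\'os, L.\,Pyber, and E.\,Szab\'o~\cite{CPS}, and for many other products
with the two-dimensional torus~$T^2$, see~\cite{Mundet-nonJordan}. Thus one
would like to know which geometric structures on a compact manifold have Jordan
automorphism groups. Two basic cases are open: pseudo-Riemannian metrics and
complex structures. In both cases the automorphism group is a Lie group, so its
identity component is Jordan. The difficulty is that there may be infinitely
many connected components, as happens already for flat Lorentz tori and for
complex tori.

A pseudo-Riemannian metric is an example of a rigid geometric structure of
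algebraic type in the sense of M.\,Gromov (see~\S\ref{section:rigid}). Other
examples are affine connections, projective structures, and conformal
structures of any signature in dimension at least~$3$. On simply connected
manifolds the above difficulty does not arise.

\begin{theorem}[{\cite[\S3.5]{Gromov}}]
\label{theorem:simply-connected}
The automorphism group of a rigid real analytic structure of algebraic type on
a compact simply connected manifold has finitely many connected components.
In particular, it is Jordan.
\end{theorem}

Without restrictions on the fundamental group there is the following result of
I.\,Mundet i Riera.

\begin{theorem}[{\cite{Mundet-Lorentz}}]
The isometry group of a compact Lorentz manifold of dimension $4$ is Jordan.
\end{theorem}

For complex structures, Jordan property was proved by S.\,Meng and
D.-Q.\,Zhang for projective varieties~\cite{MengZhang}, by J.\,H.\,Kim in the
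K\"ahler case~\cite{Kim}, and by S.\,Meng, F.\,Perroni, and D.-Q.\,Zhang for
Fujiki's class~$\mathcal{C}$, see~\cite{MPZ}. Yu.\,Prokhorov and C.\,Shramov
proved it for all compact complex surfaces~\cite{PS}. In higher dimensions it
is also known for Hopf manifolds~\cite{Savelyeva} and for parallelizable
manifolds~\cite{Golota}.

In this paper we treat manifolds of arbitrary dimension under the following
condition on the fundamental group~$\Gamma$:
\begin{equation}\label{eq:N}
\text{every homomorphism $\Gamma\to\GL_m(\RR)$, $m\ge1$, has virtually
nilpotent image.}\tag{N}
\end{equation}
It holds for virtually nilpotent groups and, by the theorems of Tits and
Milnor--Wolf, for all finitely generated groups of subexponential growth.
Our main result is the following.

\begin{theorem}\label{theorem:main}
Let $\sigma$ be a rigid real analytic geometric structure of algebraic type on
a compact connected manifold $M$. Suppose that $\pi_1(M)$
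satisfies~\eqref{eq:N}. Then the group $\Aut(M,\sigma)$ is Jordan.
\end{theorem}

In particular, the known failure of Jordan property on $T^2\times S^2$ cannot
be realized by isometries of one analytic metric, even after multiplying by a
torus or a simply connected manifold.

\begin{corollary}
Let $M$ be the product of a torus and a compact simply connected manifold. Then
the isometry group of every real analytic pseudo-Riemannian metric on $M$ is
Jordan, and so is the automorphism group of every real analytic affine
connection on~$M$.
\end{corollary}

For geodesically complete connections one can allow larger fundamental groups.

\begin{theorem}\label{theorem:complete}
Let $\nabla$ be a geodesically complete real analytic affine connection on a
compact connected manifold $M$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\pi_1(M)$ has no non-abelian free subgroups;
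\item[(ii)] for each finitely generated subgroup $\Lambda\subset\pi_1(M)$, the
orders of the finite subgroups of $\Out(\Lambda)$ are bounded.
\end{itemize}
Then the group $\Aut(M,\nabla)$ is Jordan.
\end{theorem}

Condition~(i) holds for amenable groups, and condition~(ii) holds for free
groups and surface groups.

A complex structure is not rigid. Nevertheless, Theorem~\ref{theorem:main} has
an application to complex manifolds. Note that in the next theorem the
automorphisms are not required to preserve the connection, and the connection
need not be flat.

\begin{theorem}\label{theorem:complex}
Let $X$ be a compact connected complex manifold that admits a holomorphic
affine connection. Suppose that $\pi_1(X)$ satisfies~\eqref{eq:N}. Then the
group $\Aut(X)$ of all biholomorphic automorphisms of $X$ is Jordan.
\end{theorem}

These results fall short of settling the two open cases mentioned above in
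full. We do not know how to remove the assumptions on the fundamental group,
analyticity, or the existence of a connection in
Theorem~\ref{theorem:complex}.

The paper is organized as follows.
In~\S\ref{section:Jordan} we establish Jordan property for certain groups
$N_H(\Lambda)/\Lambda$, where $\Lambda$ is a discrete subgroup of a connected
Lie group~$H$ and $N_H(\Lambda)$ is its normalizer.
In~\S\ref{section:rigid} we state the results of Gromov that we use.
In~\S\ref{section:models} we construct an invariant submanifold of a frame
bundle which is locally isomorphic to a Lie group.
In~\S\ref{section:reduction} we shrink it until the Lie algebra of the Zariski
closure of its holonomy is normalized by this Lie group.
In~\S\ref{section:completeness} we show that for virtually nilpotent holonomy
the resulting manifold has the form $\Lambda\backslash H$, and prove
Theorems~\ref{theorem:main} and~\ref{theorem:complete}.
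Theorem~\ref{theorem:complex} is proved in~\S\ref{section:complex}.

Several of our tools have predecessors. A closed orbit of local automorphisms
is the main ingredient in the proof of Theorem~\ref{theorem:simply-connected},
and in G.\,D'Ambra's work~\cite{DAmbra}. The normalizer of the group of deck
transformations was used to prove Jordan property for Hopf surfaces
in~\cite[\S6]{PS}, and outer automorphisms of a lattice play a similar role
in~\cite{Golota}. Proposition~\ref{proposition:complete} is an analogue of the
theorem of D.\,Fried, W.\,Goldman, and M.\,Hirsch~\cite{FGH} that compact affine
manifolds with unipotent holonomy are complete.

All manifolds below are without boundary. The identity component of a Lie
group~$E$ in the usual topology is denoted by~$E^0$.

\section{Jordan property}
\label{section:Jordan}

In this section we prove the group-theoretic statements that we need.
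We say that a group \emph{has bounded finite subgroups} if the orders of its
finite subgroups are bounded. For example, a virtually polycyclic group has a
torsion free subgroup of finite index, and so it has bounded finite subgroups.

The following observation is standard, see e.g.~\cite[\S2]{PS}.

\begin{lemma}\label{lemma:extension}
Let $\Gamma'$ be a Jordan subgroup of a group $\Gamma$. Suppose that either
$\Gamma'$ has finite index, or $\Gamma'$ is normal and $\Gamma/\Gamma'$ has
bounded finite subgroups. Then $\Gamma$ is Jordan.
\end{lemma}

\begin{proof}
For a finite subgroup $G\subset\Gamma$, the index of $G\cap\Gamma'$ in $G$ is
bounded. Hence $G$ has an abelian subgroup of bounded index. The intersection
of its conjugates is normal and has bounded index as well.
\end{proof}

We will use two known results.

\begin{theorem}[{\cite{BoothbyWang}, \cite{Popov2018}}]\label{theorem:Lie}
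Every connected real Lie group is Jordan.
\end{theorem}

\begin{theorem}[{\cite{Wehrfritz}}]\label{theorem:Out}
If $\Lambda$ is a virtually polycyclic group, then $\Out(\Lambda)$ embeds into
$\GL_m(\ZZ)$ for some $m$. Consequently, by Minkowski's theorem,
$\Out(\Lambda)$ has bounded finite subgroups.
\end{theorem}

A centralizer in a connected Lie group may have infinitely many components,
but its group of components is of a restricted kind.

\begin{lemma}\label{lemma:centralizer}
Let $H$ be a connected Lie group, and let $Z$ be the centralizer of a finitely
generated subgroup $\Lambda\subset H$. Then $Z/Z^0$ is virtually polycyclic.
\end{lemma}

\begin{proof}
We begin with a general remark. Suppose that a connected Lie group acts
smoothly and transitively on the underlying manifold of a connected Lie
group~$B$. Then the group of components of the stabilizer of a point is a
quotient of $\pi_1(B)$. Hence it is a finitely generated abelian group. In
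particular, this holds for the group of components of a closed normal subgroup
of a connected Lie group.

Let $\fh$ be the Lie algebra of $H$, and let $C$ be the centralizer of
$\Ad(\Lambda)$ in $\Aut(\fh)$. The group $C$ is real algebraic, so $C/C^0$ is
finite. Put
$$
Z_1=\Ad^{-1}(C),\qquad Z_2=\Ad^{-1}(C^0).
$$
These are closed subgroups of $H$. One has $Z\subset Z_1$, and $Z_2$ is an open
subgroup of finite index in $Z_1$.

Since $\Ad(H)$ is normal in $\Aut(\fh)$, the product $B=\Ad(H)\,C^0$ is a
connected (immersed) Lie subgroup of $\Aut(\fh)$. The group $H\times C^0$ acts
on $B$ transitively by
$$
(h,c)\cdot b=\Ad(h)\,b\,c^{-1},
$$
and the stabilizer of the unit is isomorphic to $Z_2$. By the above remark,
$Z_1/Z_1^0$ has a finitely generated abelian subgroup of finite index.

Let $\lambda_1,\dots,\lambda_m$ generate $\Lambda$. For $z\in Z_1$ the
commutators $[z,\lambda_i]$ lie in the kernel of $\Ad$, which is the center
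of~$H$. Therefore,
$$
z\mapsto\big([z,\lambda_1],\dots,[z,\lambda_m]\big)
$$
is a continuous homomorphism on $Z_1$. The kernel of its restriction to $Z_1^0$
is $Z_3=Z\cap Z_1^0$. By the same remark, $Z_3/Z_3^0$ is finitely generated and
abelian. It remains to notice that $Z_3^0=Z^0$, and that $Z/Z_3$ embeds
into~$Z_1/Z_1^0$.
\end{proof}

\begin{proposition}\label{proposition:normalizer}
Let $\Lambda$ be a finitely generated discrete subgroup of a connected Lie
group $H$. Suppose that $\Out(\Lambda)$ has bounded finite subgroups. Then the
group $N_H(\Lambda)/\Lambda$ is Jordan.
\end{proposition}

\begin{proof}
Let $Z$ be the centralizer of $\Lambda$. Consider the chain of normal subgroups
$$
\Lambda\subset\Lambda Z^0\subset\Lambda Z\subset N_H(\Lambda).
$$
The group $\Lambda Z^0/\Lambda\cong Z^0/(Z^0\cap\Lambda)$ is Jordan by
Theorem~\ref{theorem:Lie}. The group $\Lambda Z/\Lambda Z^0$ is a quotient of
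$Z/Z^0$, so it is virtually polycyclic by Lemma~\ref{lemma:centralizer}. The
group $N_H(\Lambda)/\Lambda Z$ embeds into $\Out(\Lambda)$. Thus the last two
groups have bounded finite subgroups, and we apply Lemma~\ref{lemma:extension}
twice.
\end{proof}

\section{Rigid structures}
\label{section:rigid}

In this section we fix the terminology and state the facts that we take from
Gromov's theory. For details see \cite{Gromov}, \cite{DAmbraGromov},
and~\cite{Feres}; an account for Cartan geometries is given in~\cite{Melnick}.

Let $M$ be a real analytic manifold of dimension $n$. Denote by $D^r$ the real
algebraic group of $r$-jets of local diffeomorphisms of $(\RR^n,0)$. The
$r$-jets of local parametrizations of $M$ form a principal $D^r$-bundle
$F^r(M)$. Local diffeomorphisms and vector fields on $M$ lift to $F^r(M)$, and
the lifts commute with the action of~$D^r$.

A \emph{real analytic geometric structure of algebraic type} and of order $r$
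is an analytic section $\sigma$ of the bundle associated with $F^r(M)$ and an
algebraic action of $D^r$ on a smooth real algebraic variety. Its (local)
\emph{automorphisms} are the (local) analytic diffeomorphisms that
preserve~$\sigma$. A \emph{Killing field} is a local analytic vector field whose
flow preserves~$\sigma$. For an analytic metric or connection, normal
coordinates show that every smooth automorphism is analytic.

For $k\ge r$ and $x\in M$, let $\Is^k(x)$ be the group of $k$-jets of local
diffeomorphisms that fix $x$ and preserve the $(k-r)$-jet of $\sigma$ at $x$.

\begin{definition}
The structure $\sigma$ is \emph{rigid} if there is a number $k_0$ such that the
projection $\Is^{k+1}(x)\to\Is^k(x)$ is injective for all $x\in M$ and
$k\ge k_0$.
\end{definition}

Denote by $\KK$ the sheaf of Killing fields, and by $\Is(x)$ the group of germs
of local automorphisms fixing $x$. Assertion~(i) of the next theorem goes back
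to K.\,Nomizu~\cite{Nomizu} and A.\,Amores~\cite{Amores}.

\begin{theorem}[{\cite[\S\S1.6, 1.7, 3.4, 3.5]{Gromov}}]\label{theorem:Gromov}
Let $\sigma$ be a rigid real analytic structure of algebraic type on a compact
connected manifold $M$. Then the following assertions hold.
\begin{itemize}
\item[(i)] The sheaf $\KK$ is locally constant, and its stalks are
finite-dimensional.
\item[(ii)] Let $x\in M$. For all large $k$, taking $k$-jets identifies $\Is(x)$
with a real algebraic subgroup of $D^k$. Its Lie algebra is identified with the
space of germs of Killing fields vanishing at~$x$.
\item[(iii)] The pseudogroup of local automorphisms has an orbit $O$ which is a
compact submanifold of $M$. The tangent spaces to $O$ are spanned by the values
of Killing fields.
\end{itemize}
\end{theorem}

By assertion~(i), the group $\pi_1(M,x)$ acts linearly on the stalk $\KK_x$. We
call its image in $\GL(\KK_x)$ the \emph{monodromy group} of~$\sigma$.

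\section{Models}
\label{section:models}

In this section we replace a rigid structure by an object that is better
suited for induction.

\begin{definition}\label{definition:model}
A \emph{model} is a triple $(P,\fh,L)$, where
\begin{itemize}
\item $P$ is a connected manifold;
\item $\fh$ is a Lie algebra of vector fields on $P$ such that the evaluation
map $\fh\to T_xP$ is bijective for every $x\in P$;
\item $L$ is the identity component of a real linear algebraic group, acting on
$P$ on the right, freely and properly, with compact quotient.
\end{itemize}
We require that the fundamental vector fields of $L$ belong to $\fh$, and that
the resulting representation of $L$ in $\fh$ is the restriction of an algebraic
one. By $\Aut(P)$ we denote the group of diffeomorphisms of $P$ that preserve
each vector field in~$\fh$.
\end{definition}

The vector fields in $\fh$ are not assumed to be complete. Since they span the
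tangent spaces and $P$ is connected, the group $\Aut(P)$ acts on $P$ freely.
Since $P$ is a principal $L$-bundle over a compact manifold, the group
$\pi_1(P)$ is finitely generated.

Let $H$ be the simply connected Lie group whose algebra of left invariant
vector fields is $\fh$, and let $\tilde P$ be the universal cover of $P$. The
inverse of the evaluation map is an $\fh$-valued one-form satisfying the
Maurer--Cartan equation. Hence there is a local diffeomorphism
$$
\dev\colon\tilde P\longrightarrow H
$$
that takes the lifts of the fields in $\fh$ to the corresponding left invariant
fields. It is unique up to a left translation. Let $\mathscr N$ be the group of
all lifts of elements of $\Aut(P)$ to $\tilde P$; it contains $\pi_1(P)$ as a
normal subgroup. By uniqueness, there is a homomorphism
$\rho\colon\mathscr N\to H$ such that
\begin{equation}\label{eq:left}
\dev(gx)=\rho(g)\dev(x),\qquad g\in\mathscr N.
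\end{equation}
The universal cover $\tilde L$ of $L$ acts on $\tilde P$. If
$\iota\colon\tilde L\to H$ is the homomorphism induced by the inclusion of Lie
algebras, then
\begin{equation}\label{eq:right}
\dev(x\ell)=\dev(x)\,\iota(\ell),\qquad \ell\in\tilde L.
\end{equation}
The representation of $L$ in $\fh$ is induced by $\Ad\circ\,\iota$.

We call the group
$$
\Delta=\Ad\rho\big(\pi_1(P)\big)\subset\GL(\fh)
$$
the \emph{linear holonomy} of the model. For $v\in\fh$, let $\hat v$ be the
pull-back to $\tilde P$ of the \emph{right} invariant field on $H$ with value
$v$ at the unit. Its integral curve through $x$ is the lift of the path
$\exp(tv)\dev(x)$ that starts at $x$. Locally, the fields $\hat v$ are exactly
the fields that commute with $\fh$. Thus $\Delta$ is the monodromy group of the
sheaf of vector fields on $P$ commuting with~$\fh$.

\begin{lemma}\label{lemma:model}
Let $\sigma$ be a rigid real analytic structure of algebraic type on a compact
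connected manifold $M$. Then for some $k$ there is a model $(P,\fh,L)$, where
$P$ is a closed submanifold of $F^k(M)$, with the following properties.
\begin{itemize}
\item[(i)] A subgroup of finite index in $\Aut(M,\sigma)$ embeds into $\Aut(P)$.
\item[(ii)] Lifting of Killing fields identifies the inverse image of $\KK$ on
$P$ with the sheaf of vector fields commuting with $\fh$. In particular, the
linear holonomy is isomorphic to a subgroup of the monodromy group of~$\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be the orbit given by Theorem~\ref{theorem:Gromov}(iii), and let
$x\in O$. Choose $k$ so large that Theorem~\ref{theorem:Gromov}(ii) applies at
$x$, and the elements of $\KK_x$ are determined by their $(k-1)$-jets. Fix a
frame $u\in F^k(M)$ over $x$, and let $Q$ be its orbit under local
automorphisms. The equality $\varphi(u)=u\ell$ identifies the germs
$\varphi\in\Is(x)$ with the elements $\ell$ of a real algebraic subgroup
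$L_+\subset D^k$.

The projection $Q\to O$ has smooth local sections provided by the flows of
Killing fields. Hence $Q$ is a principal $L_+$-subbundle of the restriction of
$F^k(M)$ to $O$. It is a closed submanifold of $F^k(M)$ with finitely many
components. Any two points of $Q$ are related by a unique germ of a local
automorphism, and for $q\in Q$ over $y\in O$ the evaluation map $\KK_y\to T_qQ$
is bijective.

It follows that each vector in $T_uQ$ extends uniquely to a vector field on $Q$
invariant under all local automorphisms. This field is smooth, because the
flows of Killing fields act locally transitively on $Q$. The invariant fields
form a Lie algebra $\fh$ that trivializes the tangent bundle of $Q$ and contains
the fundamental fields of~$L_+$.

Let $w\in\fh$ and $v\in\KK_x$ have the same value at $u$. Let
$\varphi(u)=u\ell$, and denote by $R_\ell$ the action of $\ell$. Then
$$
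\big((R_{\ell^{-1}})_*w\big)(u)=dR_{\ell^{-1}}\,d\varphi\,\big(v(u)\big)
=(\varphi_*v)(u).
$$
So the representation of $L_+$ in $\fh$ is isomorphic to the representation of
$\Is(x)$ in $\KK_x$. The latter is algebraic, being a subrepresentation of the
space of $(k-1)$-jets of vector fields.

Let $P$ be the component of $Q$ containing $u$, and put $L=L_+^0$. Then
$(P,\fh,L)$ is a model. The group $\Aut(M,\sigma)$ preserves $Q$. An
automorphism that fixes a point of $Q$ has a trivial germ, and so it is trivial
by analyticity. Hence the stabilizer of $P$, which has finite index, embeds
into $\Aut(P)$. This proves~(i).

The lifts of Killing fields commute with $\fh$. Both sheaves in~(ii) have
stalks of dimension $\dim P$, which proves~(ii).
\end{proof}

\section{Reduction of holonomy}
\label{section:reduction}

In this section we show that every model contains a model of a special kind.
Denote by $\fa\subset\mathfrak{gl}(\fh)$ the Lie algebra of the Zariski closure
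of the linear holonomy~$\Delta$.

\begin{definition}
A model is \emph{reduced} if the group $\Ad(H)$ normalizes $\fa$.
\end{definition}

\begin{lemma}\label{lemma:reduction}
Let $(P,\fh,L)$ be a model that is not reduced. Then there is a model
$(P',\fh',L')$ with $\dim P'<\dim P$ such that a subgroup of finite index in
$\Aut(P)$ embeds into $\Aut(P')$, and the linear holonomy of $P'$ is a quotient
of a subgroup of~$\Delta$.
\end{lemma}

\begin{proof}
Let $Y$ be the Grassmannian of subspaces of dimension $\dim\fa$ in
$\mathfrak{gl}(\fh)$. The group $\GL(\fh)$ acts on $Y$ by conjugation. Consider
the map
$$
\tilde P\longrightarrow Y,\qquad x\mapsto\Ad\big(\dev(x)\big)^{-1}\cdot\fa.
$$
It does not depend on the choice of $\dev$. The group $\Ad\rho(\mathscr N)$
normalizes $\Delta$, and hence also $\fa$. By~\eqref{eq:left} our map descends
to an $\Aut(P)$-invariant map $f\colon P\to Y$. By~\eqref{eq:right} one has
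$$
f(x\ell)=\ell^{-1}\cdot f(x),\qquad\ell\in L.
$$

The group $L$ acts on $Y$ through an algebraic representation. Therefore, its
orbits are locally closed semialgebraic sets, and the boundary of an orbit
consists of orbits of smaller dimension. Among the orbits contained in $f(P)$,
choose an orbit $\Omega$ of the smallest dimension. It is closed in $f(P)$, so
$f^{-1}(\Omega)$ is closed in~$P$.

Fix $x_0\in f^{-1}(\Omega)$, and normalize $\dev$ so that it maps some lift of
$x_0$ to the unit. With this normalization $f(x_0)=\fa$. Let $H'\subset H$ and
$S\subset L$ be the stabilizers of $\fa\in Y$, and let $\fh'$ be the Lie algebra
of $H'$. Since the model is not reduced and $H$ is connected, one has
$\dim\fh'<\dim\fh$. The group $S$ has finitely many components, and $L'=S^0$ is
the identity component of a real algebraic group. Its fundamental fields
belong to $\fh'$.

Put $Q=f^{-1}(\fa)$. The preimage of $Q$ in $\tilde P$ is $\dev^{-1}(H')$. Hence
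$Q$ is a closed submanifold of $P$, and the fields in $\fh'$ trivialize its
tangent bundle. It is invariant under $\Aut(P)$ and under~$S$.

We claim that $Q/S$ is compact. Choose a compact set $C\subset P$ with $P=CL$,
and consider the compact set $C_1=C\cap f^{-1}(\Omega)$. Since $\Omega$ is
locally closed, the map $L/S\to\Omega$ is a homeomorphism. Thus there is a
compact set $B\subset L$ such that $f(C_1)\subset B\cdot\fa$. Let $x\in Q$, and
write $x=c\ell$ with $c\in C$ and $\ell\in L$. Then $c\in C_1$, so
$f(c)=b\cdot\fa$ for some $b\in B$. This gives $cb\in Q$ and $b^{-1}\ell\in S$.
Therefore,
$$
Q=(C_1B\cap Q)\,S,
$$
which proves the claim.

We see that $Q/L'$ is a compact manifold, and so $Q$ has finitely many
components. Let $P'$ be the component containing $x_0$. The action of $L'$ on
$P'$ is free, proper, and cocompact, and its representation in $\fh'$ is a
subrepresentation of $\fh$. Thus $(P',\fh',L')$ is a model. The stabilizer of
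$P'$ has finite index in $\Aut(P)$. It embeds into $\Aut(P')$, because $\Aut(P)$
acts freely. Finally, the developing map of $P'$ is a lift of the restriction
of $\dev$. Hence the linear holonomy of $P'$ is obtained by restricting the
image of $\pi_1(P')$ in $\Delta$ to the subspace~$\fh'$.
\end{proof}

Induction on dimension gives the following.

\begin{corollary}\label{corollary:reduction}
For every model $P$ there is a reduced model $P'$ such that a subgroup of finite
index in $\Aut(P)$ embeds into $\Aut(P')$, and the linear holonomy of $P'$ is a
quotient of a subgroup of the linear holonomy of~$P$.
\end{corollary}

\section{Completeness}
\label{section:completeness}

In this section we prove Theorems~\ref{theorem:main}
and~\ref{theorem:complete}. We say that a model is \emph{complete} if all the
vector fields $\hat v$, $v\in\fh$, are complete on~$\tilde P$.

Recall Palais' theorem~\cite{Palais}: a finite-dimensional Lie algebra of
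complete vector fields integrates to an action of the corresponding simply
connected Lie group.

\begin{lemma}\label{lemma:homogeneous}
For a complete model, $\rho$ maps $\pi_1(P)$ isomorphically onto a discrete
subgroup $\Lambda\subset H$, and $\Aut(P)\cong N_H(\Lambda)/\Lambda$.
\end{lemma}

\begin{proof}
By Palais' theorem, $H$ acts on $\tilde P$ so that $\dev(hx)=h\dev(x)$. The
orbits are open, hence the action is transitive. Since $H$ acts on itself
simply transitively, $\dev$ is a diffeomorphism. Thus
$P\cong\Lambda\backslash H$, and $\mathscr N$ is the group of left translations
that normalize~$\Lambda$.
\end{proof}

\begin{lemma}\label{lemma:filtration}
Let $(P,\fh,L)$ be a reduced model with virtually nilpotent linear holonomy.
Then there is a chain of ideals
$$
\fh=\fn_0\supset\fn_1\supset\dots\supset\fn_m=0
$$
and a subgroup $\Pi\subset\pi_1(P)$ of finite index such that $\Ad\rho(\Pi)$
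acts trivially on each quotient~$\fn_j/\fn_{j+1}$.
\end{lemma}

\begin{proof}
Let $A\subset\Aut(\fh)$ be the Zariski closure of $\Delta$. Its Lie algebra
$\fa$ is nilpotent and consists of derivations. Since $\Delta\subset\Ad(H)$
fixes the center of $\fh$ pointwise, $\fa$ annihilates this center.

Put $\fn_0=\fh$, and let $\fn_{j+1}$ be spanned by the vectors $\alpha(v)$ with
$\alpha\in\fa$ and $v\in\fn_j$. These subspaces form a decreasing chain. They
are invariant under $\Ad(H)$, since this group normalizes $\fa$. In other
words, they are ideals.

For $\alpha\in\fa$ and $v\in\fh$ one has
$$
\ad\big(\alpha(v)\big)=[\alpha,\ad v]\in\fa.
$$
Hence $\ad\fn_1\subset\fa$, and $\ad\fn_{j+1}=[\fa,\ad\fn_j]$ for all $j$. As
$\fa$ is nilpotent, some ideal $\fn_j$ is central in $\fh$, and then
$\fn_{j+1}=0$.

By construction, $A^0$ acts trivially on each $\fn_j/\fn_{j+1}$. The group
$A/A^0$ is finite, so we can take for $\Pi$ the preimage of $A^0$.
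\end{proof}

\begin{proposition}\label{proposition:complete}
A reduced model with virtually nilpotent linear holonomy is complete.
\end{proposition}

\begin{proof}
We keep the notation of Lemma~\ref{lemma:filtration}. Since $P/L$ is compact and
$\Pi$ has finite index, there is a compact set $C\subset\tilde P$ such that
$\tilde P=\Pi\,C\,\tilde L$. We prove by descending induction on $j$ that
$\hat v$ is complete for every $v\in\fn_j$. For $j=m$ there is nothing to prove.

Suppose that the assertion holds for $\fn_{j+1}$, and let $I\subset H$ be the
connected normal subgroup with Lie algebra $\fn_{j+1}$. It is closed and simply
connected, because $H$ is simply connected. By Palais' theorem, $I$ acts on
$\tilde P$ so that $\dev(ax)=a\dev(x)$ for~$a\in I$.

Let $v\in\fn_j$. There exists $\varepsilon>0$ such that for each $c\in C$ the
integral curve $c(t)$ of $\hat v$ through $c$ is defined for
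$|t|<\varepsilon$. Consider an arbitrary point
$$
x=\gamma c\ell\in\tilde P,\qquad\gamma\in\Pi,\ c\in C,\ \ell\in\tilde L,
$$
and put $w=\Ad\rho(\gamma)^{-1}v$. Then $w-v\in\fn_{j+1}$, so the path
$$
a(t)=\exp(tw)\exp(-tv)
$$
lies in $I$. The path $x(t)=\gamma\big(a(t)c(t)\big)\ell$ starts at $x$ and is
defined for $|t|<\varepsilon$. By~\eqref{eq:left} and~\eqref{eq:right} one has
$$
\dev\big(x(t)\big)=\rho(\gamma)\exp(tw)\dev(c)\,\iota(\ell)=\exp(tv)\dev(x).
$$
Thus $x(t)$ is an integral curve of $\hat v$. The number $\varepsilon$ does not
depend on $x$, and therefore $\hat v$ is complete.
\end{proof}

\begin{remark}
The assumption that the model is reduced is necessary, even for unipotent
holonomy. For the standard projective structure on $\RR/\ZZ$, the Killing fields
on the universal cover are spanned by $\partial_x$, $x\partial_x$, and
$x^2\partial_x$. The monodromy is unipotent, but the last field is not
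complete. Lemma~\ref{lemma:reduction} replaces this algebra by the span of the
first two fields.
\end{remark}

We can now prove a more precise form of Theorem~\ref{theorem:main}.

\begin{theorem}\label{theorem:structure}
Let $\sigma$ be a rigid real analytic structure of algebraic type on a compact
connected manifold $M$. Suppose that its monodromy group is virtually nilpotent.
Then a subgroup of finite index in $\Aut(M,\sigma)$ embeds into
$N_H(\Lambda)/\Lambda$, where $H$ is a connected Lie group and
$\Lambda\subset H$ is a finitely generated virtually nilpotent discrete
subgroup. The group $\Aut(M,\sigma)$ is Jordan.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:model} and Corollary~\ref{corollary:reduction}, a subgroup
of finite index in $\Aut(M,\sigma)$ embeds into $\Aut(P)$ for a reduced model
$P$ with virtually nilpotent linear holonomy $\Delta$. This model is complete by
Proposition~\ref{proposition:complete}. By Lemma~\ref{lemma:homogeneous} we have
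$\Aut(P)\cong N_H(\Lambda)/\Lambda$.

The group $\Lambda\cong\pi_1(P)$ is finitely generated, and it is a central
extension of $\Delta=\Ad(\Lambda)$. Hence it is virtually nilpotent, and in
particular virtually polycyclic. Jordan property follows from
Theorem~\ref{theorem:Out}, Proposition~\ref{proposition:normalizer}, and
Lemma~\ref{lemma:extension}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
The monodromy group is the image of a linear representation of $\pi_1(M)$. It is
virtually nilpotent by~\eqref{eq:N}, so Theorem~\ref{theorem:structure} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:complete}}]
Let $P$ be the model associated with $\nabla$ by Lemma~\ref{lemma:model}. Every
germ of a Killing field extends to the universal cover of $M$ by
Theorem~\ref{theorem:Gromov}(i). Global Killing fields of a geodesically
complete connection are complete, see~\cite[Chapter~VI, Theorem~2.4]{KN}. So are
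their lifts to frame bundles, and the restrictions of these lifts to closed
submanifolds to which they are tangent. By Lemma~\ref{lemma:model}(ii) the model
$P$ is complete. In the notation of Lemma~\ref{lemma:homogeneous}, it is enough
to show that $N_H(\Lambda)/\Lambda$ is Jordan.

Let $D$ be the kernel of the homomorphism $\Lambda\cong\pi_1(P)\to\pi_1(M)$. By
Lemma~\ref{lemma:model}(ii) the group $\Ad(D)$ is trivial, so $D$ is a discrete
central subgroup of $H$. Replacing $H$ and $\Lambda$ by their quotients by $D$
does not change $N_H(\Lambda)/\Lambda$. Thus we may assume that $\Lambda$ is
isomorphic to a finitely generated subgroup of~$\pi_1(M)$.

In case~(ii) we can apply Proposition~\ref{proposition:normalizer} at once. In
case~(i) the linear group $\Ad(\Lambda)$ has no non-abelian free subgroups, so
it is virtually solvable by the Tits alternative. The same holds for its central
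extension $\Lambda$. Every discrete solvable subgroup of a connected Lie group
is finitely generated, see~\cite{HofmannNeeb}. Therefore, all subgroups of
$\Lambda$ are finitely generated, and $\Lambda$ is virtually polycyclic. We
conclude by Theorem~\ref{theorem:Out} and
Proposition~\ref{proposition:normalizer}.
\end{proof}

\section{Complex manifolds}
\label{section:complex}

In this section we prove Theorem~\ref{theorem:complex}. The group $\Aut(X)$ need
not fix any holomorphic connection, but it preserves the space of all of them.
This turns out to be sufficient.

\begin{lemma}\label{lemma:family}
Let $\AAA$ be a non-empty finite-dimensional affine space of real analytic
affine connections on a compact connected manifold $M$. Then there is a rigid
real analytic structure of algebraic type on $M$ that is invariant under every
analytic diffeomorphism preserving the set~$\AAA$.
\end{lemma}

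\begin{proof}
By analyticity, two distinct elements of $\AAA$ have distinct Taylor series at
each point. Since $\AAA$ is finite-dimensional, for every $x\in M$ the affine
map $\nabla\mapsto j^m_x\nabla$ is injective on $\AAA$ when $m$ is large; here
$j^m_x$ denotes the $m$-jet at $x$. Injectivity is an open condition on $x$. By
compactness, we can fix one number $m$ that works for all points. Put
$$
\sigma(x)=\{j^{m+1}_x\nabla\mid\nabla\in\AAA\}.
$$
This is an affine subspace of dimension $\dim\AAA$ in the space of $(m+1)$-jets
of connections at $x$. The group $D^{m+3}$ acts algebraically on the variety of
such subspaces. Thus $\sigma$ is a real analytic structure of algebraic type and
of order $m+3$, and it has the required invariance property.

Let us check that $\sigma$ is rigid. Choose coordinates $x=(x_1,\dots,x_n)$
centered at an arbitrary point, and let $k\ge m+3$. An element of the kernel of
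$\Is^{k+1}(0)\to\Is^k(0)$ is the jet of a map
$$
\varphi(x)=x+p(x),
$$
where $p$ is a homogeneous polynomial map of degree $k+1$. Put $s=k-m-2$. By
definition, the sections $\varphi^*\sigma$ and $\sigma$ have the same $s$-jet
at~$0$.

Fix $\nabla\in\AAA$, and put $T=\varphi^*\nabla-\nabla$. The transformation rule
for Christoffel symbols gives
\begin{equation}\label{eq:Christoffel}
T^{l}_{ab}=\frac{\partial^2p_l}{\partial x_a\partial x_b}+O\big(|x|^k\big).
\end{equation}
The first term is homogeneous of degree $k-1=m+1+s$. The jet
$j^{m+1}_x(\nabla+T)$ belongs to $(\varphi^*\sigma)(x)$, so its distance to
$\sigma(x)$ is $O(|x|^{s+1})$. In other words, for each $x$ near $0$ there is a
connection $\nabla^{(x)}\in\AAA$ such that
\begin{equation}\label{eq:jets}
j^{m+1}_xT=j^{m+1}_x\big(\nabla^{(x)}-\nabla\big)+O\big(|x|^{s+1}\big).
\end{equation}

By~\eqref{eq:Christoffel} we have $j^m_xT=O(|x|^{s+1})$. Pass to $m$-jets
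in~\eqref{eq:jets}. The maps $j^m_x$ are injective on $\AAA$ and depend
continuously on $x$, so we obtain
$$
\nabla^{(x)}-\nabla=O\big(|x|^{s+1}\big)
$$
in any norm on the vector space underlying $\AAA$. Now~\eqref{eq:jets} shows
that $j^{m+1}_xT=O(|x|^{s+1})$. Hence the homogeneous term of degree $m+1+s$ in
$T$ vanishes. By~\eqref{eq:Christoffel} all second derivatives of $p$ are zero,
and so $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:complex}}]
Holomorphic affine connections on $X$ form a non-empty affine space over
$H^0(X,\Omega^1_X\otimes\Omega^1_X\otimes T_X)$. It is finite-dimensional,
because $X$ is compact. Each of them defines a real analytic connection on the
real tangent bundle of $X$, and we get an $\Aut(X)$-invariant space $\AAA$ as in
Lemma~\ref{lemma:family}. Therefore, $\Aut(X)$ is a subgroup of the automorphism
group of a rigid real analytic structure of algebraic type. The latter group is
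Jordan by Theorem~\ref{theorem:main}.
\end{proof}

\end{document}
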